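\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\textup{PSL}(2,\mathbb{C})}
\newcommand{\SL}{\textup{SL}(2,\mathbb{C})}
\newcommand{\X}{\mathcal{X}(M)}
\newcommand{\PS}{\mathcal{PS}(M)}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of Lee's theorem on the $\PSL$-character variety of a twisted $I$-bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the orientable twisted $I$-bundle over a closed nonorientable hyperbolic surface. Lee proved that the primitive-stable representations form a domain of discontinuity for $\Out(\pi_1(M))$ which contains the interior of the deformation space $AH(M)$ and meets its boundary. She also determined which points of $AH(M)$ lie in a domain of discontinuity. We give short proofs of both results. The structure and deformation theory of hyperbolic $3$-manifolds is replaced by a mod $2$ intersection number, a count of disjoint curves, and the formula for the square root of a $2\times2$ matrix.
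\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the theorem of Lee \cite{lee} on the dynamics of outer automorphisms on the character variety of a twisted $I$-bundle. As in her work, $B$ is a closed nonorientable hyperbolic surface and $M$ is the orientable twisted $I$-bundle over $B$. Put $G=\pi_1(M)=\pi_1(B)$. The group $\Out(G)$ acts by precomposition on
$$\X=\Hom(G,\PSL)/\!\!/\PSL$$
and preserves the set $AH(M)$ of classes of discrete faithful representations. A \emph{domain of discontinuity} is an open invariant subset of $\X$ on which the action is properly discontinuous.

A nontrivial element of $G$ is \emph{primitive} if its free homotopy class contains a simple closed curve on $B$. A representation is \emph{primitive-stable} if its orbit map sends the axes of primitive elements to uniform quasi-geodesics (Definition \ref{def}). Write $\PS$ for the set of classes of such representations. We prove the following two theorems.

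\begin{theorem}[Lee] \label{main}
The set $\PS$ is a domain of discontinuity for $\Out(G)$. It contains the interior of $AH(M)$, and it contains points of $\partial AH(M)$.
\end{theorem}

\begin{theorem}[Lee] \label{maximal}
A point $[\rho]\in AH(M)$ belongs to $\PS$ if and only if $\rho$ sends no primitive element to a parabolic. No domain of discontinuity meets $AH(M)-\PS$.
\end{theorem}

Primitive stability was introduced for free groups by Minsky \cite{min}. Remfort-Aurat \cite{ra1} extended its formal properties to hyperbolic groups. He also proved an analogue of the first assertion of Theorem \ref{maximal} for geometrically finite surface groups in pinched negative curvature \cite{ra2}. Theorem \ref{maximal}, however, makes no assumption of geometric finiteness.

Lee's proof of Theorem \ref{main} (we refer to the arXiv version) uses the Margulis lemma, compact cores, the product structure of a double cover of $\HH^3/\rho(G)$, Bonahon's bounded diameter lemma and Sullivan's description of the interior of $AH(M)$. It takes as known that some boundary point has no parabolics. Her proof of Theorem \ref{maximal} also uses relative compact cores, the topological rigidity of $I$-bundles, the smoothness of $\X$ near $AH(M)$, and the density theorem, which rests on the ending lamination theorem.

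We use none of these results. They are replaced by two arguments. First, a mod $2$ intersection number forces every surface in $\HH^3/\rho(G)$ that induces $\rho$ to meet one fixed loop. A simplicial surface reaching far from this loop would then carry too many disjoint, nonhomotopic simple curves. Second, the relation $x_1^2\cdots x_n^2=1$ of $G$ can be solved rationally for $x_n$. This joins each point of $AH(M)$ to a Fuchsian point by an explicit rational curve, and all the deformation theory we need becomes a matter of rational functions of one variable.

Several ideas are borrowed. The plan of confining the primitive geodesics to a compact set, by means of Bonahon's simplicial surfaces \cite{bon} and their short loops, is Lee's, and the compactness criterion behind it goes back to \cite{min}. Jeon, Kim, Ohshika and Lecuire \cite[\S6]{jkol} use, for free groups, the fact that homotopic copies of the base of a twisted bundle must meet. Rationality of representation varieties of nonorientable surface groups was studied by Benyash-Krivets and Chernousov \cite{bc}. Avoiding parabolics by a countability argument is an idea of Bers \cite{bers}. Perturbing a parabolic to an elliptic of finite order is an idea of Minsky, recorded in \cite{lee}.

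The paper is arranged as follows. In Section \ref{stability} we show that $\PS$ is a domain of discontinuity. In Section \ref{points} we prove the two assertions of Theorem \ref{maximal}, as Propositions \ref{characterize} and \ref{unstable}, and then finish the proof of Theorem \ref{main}.

\section{Primitive stability} \label{stability}

This section shows that $\PS$ is a domain of discontinuity. The scheme is that of \cite{min,lee}. Lemma \ref{basic} is proved as in \cite{can,ra1}, and for the final finiteness step we use traces.

Write $G=\langle x_1,\dots,x_n\mid x_1^2\cdots x_n^2\rangle$, where $n\ge3$, and let $|h|$ denote word length. The hyperbolic metric on $B$ gives a discrete faithful representation without parabolics,
$$\rho_0:G\to\textup{Isom}(\HH^2)=\textup{PGL}(2,\mathbb{R})\subset\textup{PGL}(2,\mathbb{C})=\PSL .$$
Fix $o\in\HH^3$. For a representation $\rho$, let $l_\rho(h)$ be the translation length of $\rho(h)$. The orbit map $h\mapsto\rho(h)o$ is Lipschitz with constant $\lambda_\rho=\max_i d(o,\rho(x_i)o)$. A \emph{$(K,A)$-quasi-geodesic} is a sequence $(p_i)_{i\in\mathbb{Z}}$ with $|i-j|/K-A\le d(p_i,p_j)\le K|i-j|$ for all $i,j$.

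Besides basic topology and hyperbolic geometry, the paper uses the following classical facts.

\begin{itemize}
\item[(a)] (Morse lemma.) In the Cayley graph of $G$, the Hausdorff distance between a $(K,A)$-quasi-geodesic and a geodesic with the same endpoints is bounded in terms of $K$ and $A$ \cite[Ch.~3]{cdp}.
\item[(b)] Given $K,A$, there are $R,K',A'$ such that any sequence in $\HH^3$ which satisfies the $(K,A)$-quasi-geodesic inequalities for $|i-j|\le R$ is a $(K',A')$-quasi-geodesic \cite[Ch.~3, Thm.~1.4]{cdp}.
\item[(c)] Every automorphism of $G$ is induced by a homeomorphism of $B$ \cite[\S5.6]{zvc}. Hence it permutes the primitive elements.
\item[(d)] The fiber of $\Hom(G,\PSL)\to\X$ through an irreducible representation is its conjugacy class, and this map is open on the set of irreducible representations (see \cite{hp}).
\item[(e)] A torsion-free discrete subgroup of $\PSL$ lifts to $\SL$ \cite{cul}.
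\item[(f)] (Fricke, Vogt.) The traces of the $X_i$ and of the $X_iX_j$, $i<j$, determine an irreducible tuple $X_1,\dots,X_n\in\SL$ up to finitely many conjugacy classes. Indeed, each $\tr X_iX_jX_k$ satisfies a monic quadratic equation over these traces, and all other traces are polynomials in the ones mentioned (see \cite{gm,gol}).
\item[(g)] A limit of discrete faithful representations of $G$ is discrete and faithful \cite{jor}.
\end{itemize}

\begin{definition} \label{def}
A geodesic in the Cayley graph of $G$ is \emph{primitive} if it joins the two fixed points $g_\pm\in\partial G$ of a primitive element $g$. A representation $\rho$ is \emph{$(K,A)$-primitive-stable}, where $K\geq1$, if
\begin{equation} \label{ps}
d(\rho(h)o,\rho(h')o)\ge |h^{-1}h'|/K-A
\end{equation}
whenever $h,h'\in G$ lie on a common primitive geodesic. It is \emph{primitive-stable} if this holds for some $K$ and $A$.
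\end{definition}

Moving $o$, or conjugating $\rho$, affects only $A$. Likewise, if $h$ and $h'$ are each moved a distance at most $R$, then \eqref{ps} persists with $A+2R(\lambda_\rho+1)$ in place of $A$. Together with (a), this lets us pass between a geodesic and a quasi-geodesic with the same endpoints. In particular the choice of generators is immaterial.

\begin{lemma} \label{basic}
The set $\PS$ is open and $\Out(G)$-invariant. For each compact $C\subset\PS$ there is a constant $\kappa$ such that $l_{\rho_0}(g)\le\kappa\, l_\rho(g)$ for all $[\rho]\in C$ and all primitive $g$.
\end{lemma}

\begin{proof}
Let $\rho$ be $(K,A)$-primitive-stable. The powers of a primitive $g$ lie within a bounded distance of a primitive geodesic, so $d(o,\rho(g^k)o)\ge|g^k|/K-O(1)$ as $k\to\infty$. Also $d(o,\rho_0(g^k)o)\le\lambda_{\rho_0}|g^k|$. Dividing by $k$ and taking limits gives
\begin{equation} \label{length}
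l_{\rho_0}(g)\le K\lambda_{\rho_0}\,l_\rho(g).
\end{equation}
The boundary of a one-holed torus in $B$ is a primitive commutator, and under a reducible representation every commutator has translation length zero. So $\rho$ is irreducible, and by (d) primitive stability depends only on the point $[\rho]\in\X$.

Enlarge $K$ and $A$ so that $\lambda_\rho<K$ and \eqref{ps} is strict, and take $R,K',A'$ from (b). Inequality \eqref{ps} depends only on $h^{-1}h'$, so it has only finitely many instances with $|h^{-1}h'|\le R$. These, and the bound $\lambda_\rho<K$, persist on a neighborhood of $\rho$. By (b), every representation in that neighborhood is $(K',A')$-primitive-stable. Hence $\PS$ is open, by (d). Covering $C$ by finitely many such neighborhoods and applying \eqref{length} gives $\kappa$.

An automorphism $\phi$ of $G$ is bi-Lipschitz. By (c) and (a), it sends each primitive geodesic into a uniformly bounded neighborhood of another. Thus $\rho\circ\phi$ is primitive-stable.
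\end{proof}

\begin{proposition} \label{proper}
The action of $\Out(G)$ on $\PS$ is properly discontinuous.
\end{proposition}

\begin{proof}
Let $\mathcal{W}$ consist of the $x_i$ and the $x_ix_j$ with $i<j$. These elements are primitive. Indeed, the $x_i$ are simple loops meeting only at the basepoint. Around that point we see, in cyclic order, the start of $x_i$, the end of $x_i$, the start of $x_j$ and the end of $x_j$, so $x_ix_j$ does not cross itself.

Let $C\subset\PS$ be compact, and consider all automorphisms $\phi$ such that $[\rho]$ and $[\rho\circ\phi]$ both lie in $C$ for some $\rho$. For $w\in\mathcal{W}$, Lemma \ref{basic} gives
$$l_{\rho_0}(\phi(w))\le\kappa\, l_{\rho\circ\phi}(w)\le\kappa\max_{[\sigma]\in C}l_\sigma(w).$$
Since $B$ has finitely many closed geodesics below any given length, the elements $\phi(w)$ lie in finitely many conjugacy classes. Lift $\rho_0$ to $\SL$ by (e). Then (f) shows that there are only finitely many possibilities for $[\rho_0\circ\phi]$.

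It remains to see that $[\rho_0]$ has finite stabilizer. An isometry conjugating $\rho_0$ to $\rho_0\circ\phi$ preserves the limit circle of $\rho_0(G)$, and hence the plane $\HH^2$. It therefore descends to an isometry of $B$ inducing the outer class of $\phi$, and $B$ has only finitely many isometries.
\end{proof}

\section{Primitive-stable points of $AH(M)$} \label{points}

We now prove Theorem \ref{maximal} and deduce the rest of Theorem \ref{main}. Throughout this section $\rho$ is discrete and faithful, and $N=\HH^3/\rho(G)$. This is an orientable aspherical $3$-manifold, and we identify $\pi_1(N)$ with $G$. A \emph{marking} is a map $f:B\to N$ that induces this identification; it is a homotopy equivalence. An element of $G$, or a loop in $N$ representing it, is \emph{one-sided} if the orientation character $w_1(B):G\to\mathbb{Z}/2$ is nonzero on it. An isometry is \emph{hyperbolic} if its translation length is positive.

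We begin by showing that a marking cannot escape to infinity.

\begin{lemma} \label{meet}
The image of every marking meets every one-sided loop in $N$.
\end{lemma}

\begin{proof}
We use $\mathbb{Z}/2$ coefficients, and Wu's identity $w_1\smile y=y\smile y$ for classes $y$ of degree one on a closed surface. Let $f$ be a marking, and let $a\in H^1(N)$ assign to each loop its intersection number with $f_*[B]$. It suffices to show that $f^*a=w_1(B)$.

Like every class in $H_2(N)$, the class $f_*[B]$ is represented by a closed embedded surface $F$. As $N$ is orientable, a loop in $F$ exchanges the sides of $F$ exactly when it reverses the orientation of $F$. That is, $a|_F=w_1(F)$. So for every $y\in H^1(N)$, the class $a\smile y+y\smile y$ vanishes on $[F]=f_*[B]$. Pulling back to $B$ gives $(f^*a+w_1(B))\smile f^*y=0$. Since $f^*$ is onto and the cup product on $H^1(B)$ is nondegenerate, $f^*a=w_1(B)$.
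\end{proof}

The next lemma is the usual construction of a simplicial hyperbolic surface and its short loops \cite{bon,lee}. We include a proof, in which the vertex is moved slightly to avoid degenerate triangles. Define $L>0$ by $\cosh L=n$.

\begin{lemma} \label{surface}
Let $g$ be primitive with $\rho(g)$ hyperbolic, and let $q$ lie on its closed geodesic in $N$. There are a path metric on $B$, a point $v\in B$ and a $1$-Lipschitz marking $f$ with $d(f(v),q)<1$, such that every $y\in B$ with $d(y,v)>L$ lies on an essential simple closed curve of length at most $2L$.
\end{lemma}

\begin{proof}
Extend a simple curve representing $g$ to a triangulation of $B$ with a single vertex $v$. It has $2(n-1)$ triangles, and its edges are essential loops. Choose a lift $\tilde v$ to the universal cover that is joined to $g\tilde v$ by an edge. Given $p\in\HH^3$, send each vertex $h\tilde v$ to $\rho(h)p$.

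For a dense set of $p$, no triangle has its vertices sent to collinear points. Indeed, there are finitely many orbits of triangles, and for each of them collinearity is a real-analytic condition on $p$. It fails when $p$ is near a point at infinity whose three images are distinct. Choose $p$ in this dense set, within distance less than $1$ of a lift of $q$ on the axis of $\rho(g)$, and so near that lift that the segments from $p$ to $\rho(g)^{\pm1}p$ form an obtuse angle.

Extend the map equivariantly by geodesic triangles, and give each triangle of $B$ the metric of its image. We obtain a $1$-Lipschitz marking $f$. The metric on $B$ is hyperbolic apart from a cone point at $v$. The edge $g$ divides the cone angle $\theta$ into two parts, each at least the obtuse angle above, so $\theta>\pi$.

The area of $B$ is less than $2\pi(n-1)$, which is the area of a hyperbolic disc of radius $L$. So if $d(y,v)>L$, a growing disc about $y$ touches itself before its radius reaches $L$. The two radii to a first point of contact form a simple loop of length at most $2L$, which misses $v$ and is geodesic except at $y$. Suppose this loop bounds a disc, with interior angle $\psi$ at $y$. By Gauss--Bonnet the area of that disc is $\pi-\psi-\theta$ if it contains $v$, and $-\pi-\psi$ otherwise. Both are negative, so the loop is essential.
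\end{proof}

We now combine the two lemmas by counting disjoint curves.

\begin{lemma} \label{compact}
If $\rho(g)$ is hyperbolic for every primitive $g$, then the closed geodesics of all primitive elements lie in one compact subset of $N$.
\end{lemma}

\begin{proof}
Fix a one-sided loop $c$ in $N$, and call the distance from a point to $c$ its \emph{height}. Call a loop in $N$ \emph{short} if it represents a primitive element and has length at most $2L$.

By discreteness, the short loops that meet a given compact set fall into finitely many free homotopy classes. The short loops in any one class stay in a compact set, because a hyperbolic isometry moves points far from its axis by more than $2L$. We can therefore choose $0=r_0<r_1<r_2<\cdots$ inductively so that $r_{i+1}>r_i+2L$ and
\begin{itemize}
\item[$(*)$] if a short loop has a point of height $r_i$, then all short loops freely homotopic to it, with either orientation, stay below height $r_{i+1}$.
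\end{itemize}
Let $m$ be the largest size of a family of disjoint, pairwise nonhomotopic, essential simple closed curves on $B$.

Suppose that the closed geodesic of a primitive element has a point $q$ of height greater than $r_m+L+1$. Take $f$ and $v$ from Lemma \ref{surface}. The connected set $f(B)$ meets $c$ by Lemma \ref{meet}, and $f(v)$ has height greater than $r_m+L$. So for $0\le i\le m$ there is a point $y_i\in B$ whose image has height $r_i$, and $d(y_i,v)>L$. Let $\alpha_i$ be an essential simple closed curve through $y_i$ of length at most $2L$.

Heights along $f(\alpha_i)$ differ from $r_i$ by at most $L$, so the $m+1$ curves $\alpha_i$ are disjoint. The loops $f(\alpha_i)$ are short, so by $(*)$ no two of the $\alpha_i$ are homotopic. This contradicts the choice of $m$.
\end{proof}

The first assertion of Theorem \ref{maximal} follows.

\begin{proposition} \label{characterize}
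A discrete faithful representation $\rho$ is primitive-stable if and only if it sends no primitive element to a parabolic.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{length}. Conversely, suppose that no primitive element is sent to a parabolic, so that all are sent to hyperbolics. By Lemma \ref{compact} there is an $R$ such that, for every primitive $g$, the unit speed axis $\beta$ of $\rho(g)$ lies within $R$ of $\rho(G)o$. For $i\in\mathbb{Z}$ choose $h_i\in G$ with $d(\rho(h_i)o,\beta(i))\le R$. By discreteness $|h_i^{-1}h_{i+1}|\le D$, with $D$ independent of $g$. Hence
$$\lambda_\rho|h_i^{-1}h_j|\ \ge\ d(\rho(h_i)o,\rho(h_j)o)\ \ge\ |i-j|-2R\ \ge\ |h_i^{-1}h_j|/D-2R .$$
So $(h_i)$ is a quasi-geodesic on which \eqref{ps} holds, with all constants independent of $g$. Since $\beta$ stays within a bounded distance of $\rho(\langle g\rangle)o$, discreteness also keeps $(h_i)$ within a bounded distance of $\langle g\rangle$. Its endpoints are therefore $g_\pm$. By (a), inequality \eqref{ps} holds with uniform constants on every geodesic joining $g_-$ to $g_+$.
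\end{proof}

For the remaining assertions we must deform representations. A \emph{rational family} is a family of representations $\sigma_z:G\to\textup{PGL}(2,\mathbb{C})$, defined for all but finitely many $z\in\mathbb{C}$, in which each $\sigma_z(x_i)$ is given by an invertible matrix with entries rational in $z$. For $h\in G$, let $t_h(z)$ be the value of $\tr^2/\det$ on $\sigma_z(h)$. This is a rational function of $z$, and it equals $4$ exactly when $\sigma_z(h)$ is parabolic or trivial.

\begin{lemma} \label{rational}
If $\sigma$ is discrete and faithful, or is the trivial representation, then there is a rational family with $\sigma_0=\rho_0$ and $\sigma_1=\sigma$.
\end{lemma}

\begin{proof}
By (e), $\rho_0$ and $\sigma$ lift to $\SL$. Let $P_i$ and $Q_i$ be the images of $x_i$ under the two lifts. Their traces are nonzero, since neither $\rho_0(G)$ nor $\sigma(G)$ has an element of order two. Put $X_i=(1-z)P_i+zQ_i$ for $i<n$, and
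$$W=\left(\frac{X_1^2}{\det X_1}\cdots\frac{X_{n-1}^2}{\det X_{n-1}}\right)^{-1},\qquad X_n=\mathrm{Id}+W .$$
As $\det W=1$, the Cayley--Hamilton theorem gives $X_n^2=(2+\tr W)W$. So $X_1^2\cdots X_n^2$ is scalar, and $x_i\mapsto X_i$ defines a representation $\sigma_z$ wherever all the $X_i$ are invertible. At $z=0$ we have $W=P_n^2$, so $X_n=(\tr P_n)P_n$. In the same way $X_n=(\tr Q_n)Q_n$ at $z=1$. Thus $\sigma_0=\rho_0$ and $\sigma_1=\sigma$. In particular no $\det X_i$ vanishes identically, so only finitely many $z$ are excluded.
\end{proof}

This lemma is all that Minsky's perturbation argument requires, and we obtain the second assertion of Theorem \ref{maximal}.

\begin{proposition} \label{unstable}
Every $[\rho]\in AH(M)-\PS$ is a limit of points of $\X-AH(M)$ that have infinite stabilizer in $\Out(G)$. Hence $[\rho]$ lies neither in the interior of $AH(M)$ nor in any domain of discontinuity.
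\end{proposition}

\begin{proof}
By Proposition \ref{characterize}, $\rho(g)$ is parabolic for some $g$ represented by a simple closed curve $\gamma$. Take a rational family with $\sigma_0=\rho_0$ and $\sigma_1=\rho$. Then $t_g(0)\ne4=t_g(1)$, so $t_g$ is nonconstant and hence open. Choose $z_k\to1$ with $t_g(z_k)=4\cos^2(\pi/k)$ for large $k$. Then $\sigma_{z_k}(g)$ has order $k$, so $[\sigma_{z_k}]\notin AH(M)$. We show that these points have infinite stabilizers.

A parabolic class in $N$ contains arbitrarily short loops, and a sufficiently short essential loop misses the compact image of a fixed marking. By Lemma \ref{meet}, no one-sided element is parabolic, and so neither is its square. Thus $\gamma$ is two-sided and bounds no M\"obius band. It follows that the pieces of $B-\gamma$ have nonabelian fundamental groups.

If $\gamma$ separates, write $G=G_1*_{\langle g\rangle}G_2$. The Dehn twist $T$ about $\gamma$ fixes $G_1$ pointwise and conjugates $G_2$ by $g$. Otherwise write $G=\langle G_1,s\mid sgs^{-1}=g'\rangle$; then $T$ fixes $G_1$ pointwise and sends $s$ to $sg$. A nonabelian subgroup of $G$ has trivial centralizer. So in both cases a nonzero power of $T$ is not the identity and, as it fixes $G_1$, is not inner. Since $\sigma_{z_k}(g^k)=1$, we have $\sigma_{z_k}\circ T^k=\sigma_{z_k}$. Hence $[\sigma_{z_k}]$ has infinite stabilizer.
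\end{proof}

We end by finding a primitive-stable point on the boundary of $AH(M)$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic} and Proposition \ref{proper}, $\PS$ is a domain of discontinuity. By Proposition \ref{unstable}, it contains the interior of $AH(M)$.

Take a rational family in which $\sigma_0=\rho_0$ and $\sigma_1$ is trivial. Since $t_h(0)\ne4$ for every $h\ne1$, there are only countably many $z$ at which $\sigma_z$ is undefined or has a parabolic in its image, and $0$ and $1$ are not among them. There are uncountably many circular arcs from $0$ to $1$, with disjoint interiors, so one of them avoids all such $z$.

By (g), the set of points on this arc at which $\sigma_z$ is discrete and faithful is closed. It contains $0$ but not $1$. Let $z_*$ be its last point. Discrete faithful representations are irreducible, so by (d) all later points of the arc give classes outside $AH(M)$. Thus $[\sigma_{z_*}]\in\partial AH(M)$. As $\sigma_{z_*}$ has no parabolics, Proposition \ref{characterize} gives $[\sigma_{z_*}]\in\PS$.
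\end{proof}

\end{document}
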